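\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\cC}{{\cal C}}
\allowdisplaybreaks[2]

\begin{document}

\title{A Short Proof of the Coding Theorem for Cognitive Interference Channels
with Confidential Messages under Randomness Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watanabe and Oohama determined the optimal trade-off between the message rates
and the rate of dummy randomness for the cognitive interference channel with
confidential messages, under strong secrecy. We give a short, self-contained
proof of their theorem, including the range sizes of the auxiliary random
variables. In the direct part, one equivocation bound gives both reliability and
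strong secrecy through the chain rule. In the converse part, one telescoping
identity produces two numbers, which are exactly the rate-splitting parameters
of the direct part.
\end{abstract}

\section{Introduction}

A cognitive transmitter shares the spectrum with a primary transmitter whose
message it knows in advance. Liang {\em et al.}~\cite{liang} studied the version
of this model in which one receiver decodes every message, while the other
decodes the primary message and also acts as an eavesdropper. This model, the
cognitive interference channel with confidential messages (CICC), contains the
broadcast channel with confidential messages (BCC) of Csisz\'ar and
K\"orner~\cite{ck}.

Secrecy requires the encoder to randomize, and random bits have a cost. Watanabe
and Oohama found the capacity region under a limit on the rate of these bits,
first for the BCC~\cite{wo-bcc} and then for the CICC~\cite{wo}. The purpose of
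this paper is to give a simpler proof of the latter theorem.

The direct part in~\cite{wo} uses threshold decoders built from four sets, a
two-layer resolvability lemma taken from~\cite{wo-bcc}, and Fourier--Motzkin
elimination of three auxiliary rates. The converse part single-letterizes eight
inequalities one at a time, and the range sizes are obtained by reference
to~\cite{liang}. Later, Zheng, Chen and Ling~\cite{zheng} obtained the direct
part with polar codes, by chaining blocks in several cases. For the BCC, Chou and
Bloch~\cite{chou} gave a polar code and sketched a random binning proof, which
also ends with Fourier--Motzkin elimination. Those two works aim at efficient
codes and do not reprove the converse.

Our proof rests on two observations. The first is that the direct part needs only
one estimate, an upper bound on the equivocation of the index of a random
codebook (Lemma~\ref{lem:equiv}). Below the mutual information it gives
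reliability. Above the mutual information its error is $o(1)$ rather than $o(n)$,
so Wyner's entropy count~\cite{wyner} gives strong secrecy directly. No decoding
sets and no separate resolvability theorem are needed. The second observation is
that the gaps between four $n$-letter entropies of an arbitrary code and their
single-letter counterparts take only two values, $\alpha$ and $\beta$. They
satisfy the same inequalities as the two rate splits of the direct part. Both
parts therefore meet in one small system (Lemma~\ref{lem:split}), which can be
solved by inspection.

The individual ingredients have the following origins. The layered code is that
of~\cite{wo}, which builds on \cite{liang}, on the superposition scheme of Chia
and El Gamal~\cite{chia}, and on indirect decoding~\cite{nair}. The equivocation
of a randomization index is bounded in~\cite{chia} with an error proportional to
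$n$. The Jensen step in Lemma~\ref{lem:equiv} was used for resolvability by
Hayashi~\cite{hayashi} and by Hou and Kramer~\cite{hou}, and for decoding by
Yassaee, Aref and Gohari~\cite{yassaee}. For an ordinary codebook, the high-rate
case of that lemma is a restatement of the resolvability bound. The auxiliary
variables of the converse follow~\cite{ck}, and $n\alpha$ and $n\beta$ are the
sums in the Csisz\'ar sum identity there. The telescoping proof of that identity
is from Kramer~\cite{kramer}. Our contribution is the reduction of the whole
theorem to the two observations above.

Section~\ref{sec:problem} states the problem and the theorem, and
Section~\ref{sec:proof} contains the proof. The range sizes are treated in the
Appendix.

\section{Problem Formulation and Main Results}
\label{sec:problem}

All alphabets are finite, all rates are nonnegative, logarithms are to base $2$,
and $[x]^+=\max[x,0]$. Bob and Eve observe the outputs of memoryless channels
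$P_{Y|X_1X_2}$ and $P_{Z|X_1X_2}$, respectively. Only these marginals matter, so
we take $Y$ and $Z$ to be independent given the inputs.

The common message $K$, the private message $L$, the confidential message $S$ and
the dummy randomness $A$ are independent and uniform on sets ${\cal K}_n$,
${\cal L}_n$, ${\cal S}_n$ and ${\cal A}_n$. A code of length $n$ consists of four
deterministic maps. Alice sends $X_1^n=f_n(K,L,S,A)$ and Charlie sends
$X_2^n=f_n'(K)$. Bob estimates $(K,L,S)$ by $g_n(Y^n)$, and Eve estimates $K$ by
$\phi_n(Z^n)$.

\begin{definition}
The region ${\cal R}$ consists of the quadruples $(R_d,R_0,R_1,R_s)$ for which
some sequence of codes has both error probabilities tending to $0$, has
$I(S;Z^n)\to0$, and satisfies
\begin{align*}
\limsup_{n\to\infty}\tfrac1n\log|{\cal A}_n|&\le R_d, &
\liminf_{n\to\infty}\tfrac1n\log|{\cal K}_n|&\ge R_0,\\
\lim_{n\to\infty}\tfrac1n\log|{\cal L}_n|&=R_1, &
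\liminf_{n\to\infty}\tfrac1n\log|{\cal S}_n|&\ge R_s.
\end{align*}
\end{definition}

\begin{theorem}[Watanabe and Oohama~\cite{wo}]
\label{thm:main}
Let ${\cal R}^*$ be the set of quadruples that satisfy
\begin{align}
R_0&\le\min[I(U,X_2;Y),I(U,X_2;Z)],\label{eq:1}\\
R_1+R_s&\le I(U,V;Y|X_2),\label{eq:2}\\
R_0+R_1+R_s&\le I(V;Y|U,X_2)+\min[I(U,X_2;Y),I(U,X_2;Z)],\label{eq:3}\\
R_s&\le I(V;Y|U,X_2)-I(V;Z|U,X_2),\label{eq:4}\\
R_1+R_d&\ge I(X_1;Z|U,X_2),\label{eq:5}\\
R_d&\ge I(X_1;Z|U,V,X_2)\label{eq:6}
\end{align}
for some $P_{UVX_1X_2}$ with $(U,X_2)\markov V\markov X_1$ and
$(U,V)\markov(X_1,X_2)\markov(Y,Z)$. Then ${\cal R}={\cal R}^*$, and this set is
closed and convex. With $N=|{\cal X}_1||{\cal X}_2|$, it suffices to consider
\begin{align}
|{\cal U}|\le N+3,\qquad |{\cal V}|\le|{\cal X}_1|(N+3)+1.\label{eq:card}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
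\end{IEEEproof}

\begin{remark}
The bound on $|{\cal V}|$ in (\ref{eq:card}) implies the bound $N^2+4N+3$ stated
in~\cite{wo}. For large $R_d$, Eqs.~(\ref{eq:5}) and (\ref{eq:6}) drop out and
the region of~\cite{liang} remains.
\end{remark}

\section{Proof of Main Results}
\label{sec:proof}

\subsection{An Equivalent Form of the Region}

Call $P_{UVX_1X_2}$ {\em nested} if $X_2$ is a function of $U$ and $U$ is a
function of $V$. The outputs are always generated from $(X_1,X_2)$ by the channel,
so a nested distribution satisfies both Markov conditions. Replacing $U$ by
$(U,X_2)$ and $V$ by $(U,V,X_2)$ changes none of the right-hand sides of
(\ref{eq:1})--(\ref{eq:6}). Hence nested distributions suffice to define
${\cal R}^*$. For such a distribution put
\begin{align*}
m&=\min[I(U;Y),I(U;Z)],\\
a&=I(U;Y|X_2)=H(Y|X_2)-H(Y|U),\\
b&=I(V;Y|U)=H(Y|U)-H(Y|V),\\
c&=I(V;Z|U)=H(Z|U)-H(Z|V),\\
d&=I(X_1;Z|V)=H(Z|V)-H(Z|X_1,X_2).
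\end{align*}
The right-hand sides of (\ref{eq:1})--(\ref{eq:6}) are then, in order,
\[
m,\qquad b+a,\qquad b+m,\qquad b-c,\qquad c+d,\qquad d.
\]

\begin{lemma}
\label{lem:split}
For a nested distribution, (\ref{eq:1})--(\ref{eq:6}) hold if and only if there
are numbers $\alpha,\beta$ with
\begin{gather}
0\le\alpha\le a,\qquad \beta\ge0,\label{eq:s1}\\
R_0+\alpha\le m,\label{eq:s2}\\
c\le R_1-\alpha+\beta\le b-R_s,\label{eq:s3}\\
d+\beta\le R_d.\label{eq:s4}
\end{gather}
If (\ref{eq:s1})--(\ref{eq:s4}) hold up to $o(1)$, then so do
(\ref{eq:1})--(\ref{eq:6}).
\end{lemma}
\begin{IEEEproof}
Given (\ref{eq:1})--(\ref{eq:6}), take $\alpha=[R_1+R_s-b]^+$ and
$\beta=[c-R_1]^+$. Then (\ref{eq:2}) gives (\ref{eq:s1}), (\ref{eq:1}) and
(\ref{eq:3}) give (\ref{eq:s2}), and (\ref{eq:5}) and (\ref{eq:6}) give
(\ref{eq:s4}). The interval $[c,b-R_s]$ is nonempty by (\ref{eq:4}), and
$R_1-\alpha+\beta$ is its point nearest to $R_1$. This gives (\ref{eq:s3}).

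Conversely, (\ref{eq:s2}), (\ref{eq:s3}) and (\ref{eq:s4}) give (\ref{eq:1}),
(\ref{eq:4}) and (\ref{eq:6}), respectively. The right half of (\ref{eq:s3})
gives $R_1+R_s\le b+\alpha$, which yields (\ref{eq:2}) by (\ref{eq:s1}) and
(\ref{eq:3}) by (\ref{eq:s2}). The left half added to (\ref{eq:s4}) gives
(\ref{eq:5}). These steps only add inequalities, so they tolerate $o(1)$ errors.
\end{IEEEproof}

\begin{lemma}
\label{lem:range}
Nested distributions obeying (\ref{eq:card}) suffice to define ${\cal R}^*$, and
${\cal R}^*$ is closed and convex. A quadruple that satisfies
(\ref{eq:1})--(\ref{eq:6}) up to $o(1)$ along a sequence of nested distributions
belongs to ${\cal R}^*$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Proof of Direct Part of Theorem \ref{thm:main}}

Put $\Delta=n^{2/3}$. The following lemma is the only probabilistic estimate that
we need.

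\begin{lemma}
\label{lem:equiv}
Fix a distribution $P_{BWO}$ and draw $B^n\sim P_B^n$. Given $B^n$, draw an array
${\cal W}=(w_{gf})_{g\in{\cal G},f\in{\cal F}}$ whose rows are independent and
whose entries each have law $P_{W|B}^n(\cdot|B^n)$. Entries in the same row may be
dependent. Choose a row $G$ and a column $F$ uniformly, independently of each
other and of $(B^n,{\cal W})$, and draw $O^n\sim P_{O|BW}^n(\cdot|B^n,w_{GF})$. If
\[
(|{\cal G}|-1)|{\cal F}|\le2^r\qquad\text{and}\qquad|r-nI(W;O|B)|\ge\Delta,
\]
then
\[
H(G|O^n,B^n,{\cal W})\le[r-nI(W;O|B)]^++\varepsilon_n,
\]
where $\varepsilon_n\to0$ and the sequence $\varepsilon_n$ depends only on
$P_{BWO}$.
\end{lemma}
\begin{IEEEproof}
See Section~\ref{sec:equiv}.
\end{IEEEproof}

Fix a quadruple in ${\cal R}^*$, a nested distribution for it, and $\alpha,\beta$
as in Lemma~\ref{lem:split}. Put $\rho=R_1-\alpha+\beta$, so that
$c\le\rho\le b-R_s$.

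\paragraph{The code}
Let $K,J_1,J_2,S,J_3$ be independent uniform bit strings, possibly empty. Their
lengths $\ell(\cdot)$ are given by
\begin{align*}
\ell(K)&=[\lfloor nR_0-\Delta\rfloor]^+, &
\ell(J_1)&=[\lfloor n\alpha-\Delta\rfloor]^+,\\
\ell(J_2,S)&=[\lfloor n(\rho+R_s)-\Delta\rfloor]^+, &
\ell(J_3)&=\lceil nd+\Delta\rceil,
\end{align*}
where $J_2$ consists of the first $\lceil n\rho+\Delta\rceil$ bits of the string
$(J_2,S)$, or of all of them if there are fewer. The five rates tend to
$R_0,\alpha,\rho,R_s,d$. In particular, the rate of $(J_1,J_2)$ tends to
$R_1+\beta$. Let $L$ be the first $\lfloor nR_1\rfloor$ bits of $(J_1,J_2)$, or
all of them if there are fewer. Let $A$ be the remaining bits together with $J_3$.
The rate of $L$ tends to $R_1$ and that of $A$ tends to $\beta+d\le R_d$, so all
four rate requirements are met.

Generate a codebook $\cC$ in four layers:
\[
x_2(k)\sim P_{X_2}^n,\quad
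u(k,j_1)\sim P_{U|X_2}^n,\quad
v(k,j_1,j_2,s)\sim P_{V|U}^n,\quad
x_1(k,j_1,j_2,s,j_3)\sim P_{X_1|V}^n.
\]
Given the earlier layers, the words of a layer are drawn independently, each
conditionally on its parent in the preceding layer. Charlie sends $x_2(K)$ and
Alice sends $x_1(K,J_1,J_2,S,J_3)$. Since the distribution is nested, the four
selected words and the two outputs are jointly i.i.d.\ according to
$P_{UVX_1X_2YZ}$.

\paragraph{Equivocations}
We apply Lemma~\ref{lem:equiv} as in the following table. Here $B^n$ is the
selected word of the layer $B$, and dots mark the indices that vary over the
array. In line~1, $B$ is constant and $F=J_1$. In the other lines the array has a
single column.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{line}&G&\text{known indices}&(B,W)&O&{\cal W}&r\\\hline
1&K&\text{none}&(-,U)&Y\text{ or }Z&u(\cdot,\cdot)&nI(U;O)-\Delta\\
2&J_1&K&(X_2,U)&Y&u(K,\cdot)&na-\Delta\\
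3&(J_2,S)&K,J_1&(U,V)&Y&v(K,J_1,\cdot,\cdot)&nb-\Delta\\
4&J_2&K,J_1,S&(U,V)&Z&v(K,J_1,\cdot,S)&\ell(J_2)\\
5&J_3&K,J_1,J_2,S&(V,X_1)&Z&x_1(K,J_1,J_2,S,\cdot)&\ell(J_3)
\end{array}
\]
In each line, averaging over the layers below $W$ turns the channel into
$P_{O|BW}^n$, so $(B^n,{\cal W},G,F,O^n)$ has the law described in the lemma. Also,
$(B^n,{\cal W})$ is a function of $\cC$ and the known indices. Hence the lemma
bounds $H(G|O^n,\text{known indices},\cC)$ as well.

It remains to check the conditions on $r$. In lines 1--3 they follow from
$R_0+\alpha\le m$, $\alpha\le a$ and $\rho+R_s\le b$, respectively, because
$2^{[\lfloor x\rfloor]^+}-1\le2^x$ for every real $x$ and $\ell(J_1)\le n\alpha$.
Line~4 is used only when $S$ is nonempty, and then $\ell(J_2)\ge nc+\Delta$. In
line~5, $\ell(J_3)\ge nd+\Delta$.

Let $\varepsilon_n$ be the largest of the six error terms. Lines 1--3 and the
chain rule give
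\begin{align}
H(K|Z^n,\cC)\le\varepsilon_n,\qquad
H(K,J_1,J_2,S|Y^n,\cC)\le3\varepsilon_n.\label{eq:rel}
\end{align}
Write $\Gamma=(K,J_1,\cC)$. Subtracting the bounds of lines 4 and 5 from
$\ell(J_2)$ and $\ell(J_3)$ gives
\[
I(J_2;Z^n|\Gamma,S)\ge nc-\varepsilon_n,\qquad
I(J_3;Z^n|\Gamma,S,J_2)\ge nd-\varepsilon_n.
\]

\paragraph{Secrecy}
Since $\Gamma$ determines $u(K,J_1)$,
\[
I(S,J_2,J_3;Z^n|\Gamma)\le nH(Z|U)-nH(Z|X_1,X_2)=n(c+d).
\]
Thus $J_2$ and $J_3$ account for almost all that Eve can learn given $\Gamma$. As
$S$ is independent of $\Gamma$,
\begin{align}
I(S;Z^n|\cC)&\le I(S;Z^n|\Gamma)\nonumber\\
&=I(S,J_2,J_3;Z^n|\Gamma)-I(J_2;Z^n|\Gamma,S)-I(J_3;Z^n|\Gamma,S,J_2)
\le2\varepsilon_n.\label{eq:sec}
\end{align}
If $S$ is empty, then $I(S;Z^n|\cC)\le2\varepsilon_n$ holds trivially.

By (\ref{eq:rel}) and (\ref{eq:sec}), some fixed codebook satisfies
\[
H(K|Z^n)+H(K,L,S|Y^n)+I(S;Z^n)\le6\varepsilon_n.
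\]
Let both receivers output the most probable value of what they must decode. For
any distribution $p$ we have $1-\max p\le-\log\max p\le H(p)$, so each error
probability is at most the corresponding conditional entropy. Hence
${\cal R}^*\subset{\cal R}$. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:equiv}}
\label{sec:equiv}

Let $\lambda_{gf}=P_{O|BW}^n(O^n|B^n,w_{gf})/P_{O|B}^n(O^n|B^n)$. The posterior
probability of row $g$ is proportional to $\sum_f\lambda_{gf}$. Therefore
\begin{align*}
H(G|O^n,B^n,{\cal W})
=\mathbb{E}\log\frac{\sum_{g,f}\lambda_{gf}}{\sum_f\lambda_{Gf}}
\le\mathbb{E}\log\Big(1+\frac{\sum_{g\ne G}\sum_f\lambda_{gf}}{\lambda_{GF}}\Big)
\le\mathbb{E}\log\Big(1+\frac{2^r}{\lambda_{GF}}\Big).
\end{align*}
The last step is Jensen's inequality given $(G,F,B^n,w_{GF},O^n)$. Under this
conditioning every entry outside row $G$ still has law $P_{W|B}^n(\cdot|B^n)$, so
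its $\lambda_{gf}$ has mean $1$.

Write $\log\lambda_{GF}=nI(W;O|B)+\Sigma$, where $\Sigma$ is a sum of $n$ bounded
i.i.d.\ variables with mean zero. Put $x=r-nI(W;O|B)$. The bound above is
$\mathbb{E}\log(1+2^{x-\Sigma})$, which also equals
$x+\mathbb{E}\log(1+2^{\Sigma-x})$ because $\mathbb{E}\Sigma=0$. Use the first form
if $x\le-\Delta$ and the second if $x\ge\Delta$. In both cases the bound is at
most $[x]^++\varepsilon_n$, where
\[
\varepsilon_n=\max_\pm\mathbb{E}\log(1+2^{\pm\Sigma-\Delta}).
\]
Take $\theta=n^{-1/2}$. Taylor expansion of each factor gives
$\mathbb{E}\,2^{\pm\theta\Sigma}=(1+O(\theta^2))^n=O(1)$. Since
$\ln(1+y)\le y^\theta/\theta$ for $y\ge0$ and $0<\theta\le1$, we obtain
$\varepsilon_n=O(\sqrt n\,2^{-n^{1/6}})\to0$. \hfill\IEEEQED

\subsection{Proof of Converse Part of Theorem \ref{thm:main}}

Take a sequence of codes that achieves $(R_d,R_0,R_1,R_s)$. By Fano's inequality,
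$\log|{\cal K}_n||{\cal L}_n||{\cal S}_n|=O(n)$, and both $H(K,L,S|Y^n)$ and
$H(K|Z^n)$ are $o(n)$. Consequently
\begin{align}
I(S;Z^n|K)\le I(S;Z^n)+H(K|Z^n)=o(n).\label{eq:leak}
\end{align}
Let $T$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Put
\[
U=(K,T,Y^{T-1},Z_{T+1}^n),\qquad V=(L,S,U),\qquad
(X_1,X_2,Y,Z)=(X_{1T},X_{2T},Y_T,Z_T).
\]
This distribution is nested, because $X_2^n$ is a function of $K$. Because the
channel is memoryless, $(Y,Z)$ depends on $(V,X_1,X_2)$ only through the channel
law at $(X_1,X_2)$.

For any random variable $M$, write $\Omega_t=(M,Y^{t-1},Z_{t+1}^n)$. The chain rule
gives
\[
H(Y^t,Z_{t+1}^n|M)-H(Y^{t-1},Z_t^n|M)=H(Y_t|\Omega_t)-H(Z_t|\Omega_t).
\]
Summed over $t$, the left side telescopes to $H(Y^n|M)-H(Z^n|M)$. Hence
\[
H(Y^n|M)-\sum_tH(Y_t|\Omega_t)=H(Z^n|M)-\sum_tH(Z_t|\Omega_t).
\]
The left side is nonnegative, since $H(Y^n|M)=\sum_tH(Y_t|M,Y^{t-1})$. Call the
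common value $n\alpha$ when $M=K$ and $n\beta$ when $M=(K,L,S)$. Then
$\alpha,\beta\ge0$ and
\begin{equation}
\begin{aligned}
H(Y^n|K)&=n[H(Y|U)+\alpha], &\qquad H(Y^n|K,L,S)&=n[H(Y|V)+\beta],\\
H(Z^n|K)&=n[H(Z|U)+\alpha], & H(Z^n|K,L,S)&=n[H(Z|V)+\beta].
\end{aligned}
\label{eq:four}
\end{equation}

We now read off the conditions of Lemma~\ref{lem:split}. First,
$H(Y^n|K)\le\sum_tH(Y_t|X_{2t})\le nH(Y|X_2)$ gives $\alpha\le a$, so
(\ref{eq:s1}) holds. Next, $H(O^n)\le nH(O)$ for $O=Y,Z$, and
$H(Z^n|K,L,S,A)=nH(Z|X_1,X_2)$. These facts, Fano's inequality, (\ref{eq:leak})
and (\ref{eq:four}) give
\begin{align*}
\log|{\cal K}_n|&\le\min[I(K;Y^n),I(K;Z^n)]+o(n)\le n(m-\alpha)+o(n),\\
\log|{\cal L}_n||{\cal S}_n|&\le I(L,S;Y^n|K)+o(n)=n(b+\alpha-\beta)+o(n),\\
\log|{\cal L}_n|&\ge I(L,S;Z^n|K)-I(S;Z^n|K)=n(c+\alpha-\beta)-o(n),\\
\log|{\cal A}_n|&\ge I(A;Z^n|K,L,S)=n(d+\beta).
\end{align*}
After division by $n$, these are (\ref{eq:s2}), the two halves of (\ref{eq:s3}),
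and (\ref{eq:s4}), up to $o(1)$. By Lemmas~\ref{lem:split} and~\ref{lem:range},
the quadruple belongs to ${\cal R}^*$. \hfill\IEEEQED

\appendix[Proof of Lemma \ref{lem:range}]

We use the usual support reduction in the following form. On a nonempty set of
probability vectors defined by $k$ linear equations, normalization included, a
linear function attains its minimum at a vertex, and a vertex has at most $k$
nonzero coordinates.

Start from a nested distribution. Keep $P_{VX_1X_2|U}$ fixed and vary $P_U$.
Minimize $H(Y|V)$ while preserving $P_{X_1X_2}$, $H(Y|U)$, $H(Z|U)$ and $H(Z|V)$.
All of these are linear in $P_U$, because $U$ is a function of $V$. There are
$N+3$ equations, and they imply normalization, so we may take
$|{\cal U}|\le N+3$.

Next keep $P_{UX_1X_2|V}$ fixed and vary $P_V$. Minimize $H(Y|V)$ while preserving
$H(Z|V)$ and $P_{UX_1}$, which determines $P_{UX_1X_2}$. This gives
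$|{\cal V}|\le|{\cal X}_1||{\cal U}|+1$. Both steps keep the distribution nested,
leave $m,a,c,d$ unchanged, and do not decrease $b$. Hence they do not decrease the
slack in any of (\ref{eq:1})--(\ref{eq:6}), and (\ref{eq:card}) follows.

On the fixed alphabets of (\ref{eq:card}), the nested distributions form the
compact set $\{H(X_2|U)=H(U|V)=0\}$, on which $m,a,b,c,d$ are continuous. Reducing
the alphabets and passing to a convergent subsequence therefore proves both
closedness and the last assertion of the lemma.

Finally, mix two nested distributions and append the mixing label to both $U$ and
$V$. The entropies conditioned on $U$, on $V$ or on $(X_1,X_2)$ are averaged, while
$H(Y)$, $H(Z)$ and $H(Y|X_2)$ are at least their averages. So $b,c,d$ are averaged
and $m,a$ are at least their averages, which proves convexity. \hfill\IEEEQED

\end{document}
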